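\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{natbib}
\usepackage[top=0.9in,bottom=0.9in,left=0.9in,right=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ch}{\mathrm{C}}
\newcommand{\Sg}{\mathrm{N}}
\newcommand{\Til}{\mathcal{T}}
\newcommand{\Dom}{\mathcal{D}}

\begin{document}

\title{The limits of existence conditions in multilateral matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks which conditions on individual preferences guarantee a stable outcome in multilateral matching with nontransferable utilities. We consider all conditions that survive the renaming of agents and contracts and the removal of contracts. When contracts are bilateral and each pair of agents has at most one, a condition guarantees existence if and only if it implies complementarity. When a pair may have several contracts, no algorithm can tell whether a condition guarantees existence, even if the condition only asks every agent to have a restriction of one given preference. Both results hold for stability, weak setwise stability, and setwise stability. The second also holds in two-sided markets, and when one fixed preference is added to a domain with scale economies.
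\end{abstract}

\section{Introduction}\label{Sec_intro}

Firms in a joint venture, countries negotiating treaties, and researchers forming teams all choose sets of agreements. For such agents, some agreements are useful only together, while others compete for the same resources. An outcome is stable if no group wants to renegotiate it. Stable outcomes need not exist, and much of matching theory is a search for conditions on preferences under which they do.

Substitutability is such a condition in two-sided markets (\citealp{KC82}; \citealp{HM05}), but it does not suffice once any two agents may contract (\citealp{GS62}). For multilateral markets, \cite{RY20} proved existence under complementarity. \cite{H25a} weakened complementarity to \textbf{scale economies}, which lets an agent replace contracts as long as every affected partner appears in the new ones, and obtained a weakly setwise stable outcome. Other papers combine substitutes and complements with the help of a market structure, such as a supply chain (\citealp{O08}), two competing sides (\citealp{H25b}), or a regulator (\citealp{H26}). These conditions are sufficient. One would like an exact condition that can be checked, as unimodularity can be checked for demand types in economies with transfers (\citealp{BK19}; see \citealp{H23} for a sufficient condition without transfers).

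In this paper, we show that an exact condition exists when each pair of agents has at most one contract, and that no checkable one exists in general. The \textbf{type} of an agent records her contracts, who signs them, and how she ranks sets of them, but no names. A \textbf{domain} is a set of types that is closed under removing contracts. Substitutability, complementarity, and scale economies each define a domain. A domain \textbf{guarantees} existence if every market whose types come from it has a stable outcome.

Our first result concerns bilateral contracts with at most one contract for each pair. Such a domain guarantees existence if and only if all its types are complementary (Theorem \ref{thm_simple}). Maximal domain theorems usually build a counterexample from one offending agent and many well-behaved ones (\citealp{HK08}; \citealp{HK17}; \citealp{GJMNO26}), which leaves room for other, incomparable domains. Our counterexample uses only restrictions of the offending preference. Complementarity is thus the largest domain in this setting. It follows that a condition can admit substitutes only by referring to who signs which contracts, as scale economies does.

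Our main result is that, once conditions may do so, the problem becomes undecidable. From any Turing machine we construct a single type with bilateral contracts. If the machine never halts, every market made of restrictions of this type has an outcome that is both stable and setwise stable. If it halts, some two-sided market of this kind has no weakly setwise stable outcome (Theorem \ref{thm_main}). Undecidability arises immediately beyond scale economies: it is enough to add one fixed type with twelve contracts and two partners (Theorem \ref{thm_relay}). Consequently, every effective list of sufficient conditions is incomplete, and some true existence theorems about a single preference cannot be proved from the usual axioms of set theory. These statements differ from hardness results for a given market (e.g., \citealp{FJST18}), where existence can always be settled by a finite search. To our knowledge, neither the characterization nor the undecidability has appeared before.

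The proof starts from the periodic tiling problem (\citealp{GK72}). Its difficulty lies in the existence half, since a domain does not control how its types are assembled. Agents may be connected in any pattern, contracts may be missing, and two partners may attach different meanings to the same contract. All these markets must have stable outcomes. We draw on three ideas from computer science. Grids have been used to prove undecidability for locally checkable problems (\citealp{NS95}; \citealp{B17}), and malformed grids can be exposed by local certificates (\citealp{GS16}; \citealp{BBOS18}). The parity equations of \cite{T68} are contradictory, but become solvable when any one is waived. Finally, certain asynchronous circuits halt when a wire is stuck (\citealp{BM92}). The main work here is to obtain such behavior from preferences in every market of a domain, and against blocks of any size.

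Section \ref{Sec_M} sets up the model. Section \ref{Sec_simple} treats markets with one contract for each pair. Section \ref{Sec_und} gives the construction, the undecidability theorems, and their consequences. The Appendix contains the proofs of the lemmas.

\section{Model}\label{Sec_M}

A market has a finite set $I$ of agents and a finite set $X$ of contracts. A contract $x$ has a set $\Sg(x)\subseteq I$ of at least two signatories. For $Y\subseteq X$, we write $\Sg(Y)\equiv\bigcup_{x\in Y}\Sg(x)$ and $Y_i\equiv\{x\in Y\mid i\in\Sg(x)\}$. Agent $i$ ranks the subsets of $X_i$ by a strict ordering $\succ_i$, and $\Ch_i(Y)$ denotes her best subset of $Y_i$. Note that
\begin{equation}\label{eq_cons}
\Ch_i(Y)\subseteq Y'\subseteq Y\quad\text{implies}\quad \Ch_i(Y')=\Ch_i(Y).
\end{equation}
Any $Y\subseteq X$ is an \textbf{outcome}. A market is \textbf{two-sided} if its agents can be divided into two sides so that every contract joins one agent from each.

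\subsection{Stability concepts}

We call $Y$ \textbf{individually rational} for $i$ if $\Ch_i(Y)=Y_i$, and individually rational if this holds for all agents. We use the three concepts considered by \cite{BH21} and \cite{H25a}. The second is due to \cite{KW09}, and the third goes back to \cite{S99}.

\begin{definition}\label{Def_block}
Let $Y$ be an outcome, and let $Z\subseteq X\setminus Y$ be nonempty.
\begin{description}
\item[(i)] $Z$ \textbf{blocks} $Y$ if $Z_i\subseteq\Ch_i(Y\cup Z)$ for each $i\in\Sg(Z)$.
\item[(ii)] $Z$ \textbf{weakly setwise blocks} $Y$ if some $Y^*\subseteq Y\cup Z$ satisfies $Z_i\subseteq Y^*_i=\Ch_i(Y\cup Z)$ for each $i\in\Sg(Z)$.
\item[(iii)] $Z$ \textbf{setwise blocks} $Y$ if there is $Y^*$ with $Z\subseteq Y^*\subseteq Y\cup Z$ such that, for each $i\in\Sg(Z)$, $Y^*$ is individually rational for $i$ and $Y^*_i\succ_iY_i$.
\end{description}
An individually rational outcome is \textbf{stable}, \textbf{weakly setwise stable}, or \textbf{setwise stable} if it has no block of the respective kind.
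\end{definition}

A weak setwise block is also a block and a setwise block. Hence stability and setwise stability each imply weak setwise stability. With bilateral contracts, a block $Z$ is a weak setwise block whenever every contract between two members of $\Sg(Z)$ is chosen from $Y\cup Z$ by both or by neither: take $Y^*$ to be the union of the members' choices.

\subsection{Preference domains}

The \textbf{type} of agent $i$ is the triple $(X_i,(\Sg(x))_{x\in X_i},\succ_i)$, taken up to a renaming of contracts and agents. A \textbf{restriction} of a type keeps a subset of its contracts, with the same signatories and the induced ordering. A type is \textbf{bilateral} if each contract has two signatories. In that case, the contracts with one partner form a \textbf{port}. A bilateral type is \textbf{simple} if each port has one contract.

\begin{definition}
A \textbf{domain} is a set of types that contains all restrictions of its members. We write $\langle\theta_1,\ldots,\theta_n\rangle$ for the smallest domain containing the types $\theta_1,\ldots,\theta_n$. A market is \textbf{in} a domain if the type of each agent belongs to it. A domain \textbf{guarantees} stable outcomes if every market in it has one, and likewise for the other two concepts.
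\end{definition}

A type with choice function $\Ch$ is \textbf{complementary} if $\Ch(R)\subseteq\Ch(R')$ whenever $R\subseteq R'$. It has \textbf{scale economies} if $\Sg(\Ch(R)\setminus\Ch(R'))\subseteq\Sg(\Ch(R')\setminus\Ch(R))$ whenever $R\subseteq R'$. The complementary types guarantee existence under all three concepts (\citealp{RY20}; \citealp[Proposition 1]{H25a}). The types with scale economies guarantee weakly setwise stable outcomes (\citealp[Theorem 1]{H25a}).

\section{One contract for each pair}\label{Sec_simple}

In this section, we show that among simple types any substitution leads to a market without a stable outcome, with no help from other preferences.

\begin{lemma}\label{lma_simple}
If a simple type $\theta$ is not complementary, then some market in $\langle\theta\rangle$ has no weakly setwise stable outcome.
\end{lemma}

For the type $\{x\}\succ\{y\}\succ\emptyset$, the market is the roommates triangle of \cite{GS62}. The general case is harder because a substitution may occur only in the presence of other contracts, and the domain may have no agent who will sign these unconditionally. Consider
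\begin{equation*}
\{w,x\}\succ\{w,y\}\succ\emptyset.
\end{equation*}
No restriction of this type accepts a single contract. Here we take two triangles, in which each agent's $x$ is the next agent's $y$, and join corresponding agents by $w$. The nonempty individually rational outcomes are the three squares of the resulting prism. The empty outcome is blocked by any square, and each square is blocked by the missing contracts of the next. The proof reduces every type to one of four constructions of this kind.

Lemma \ref{lma_simple} and the existence results for complementary types give our first theorem.

\begin{theorem}\label{thm_simple}
For a domain $\Dom$ of simple types, the following statements are equivalent.
\begin{description}
\item[(i)] Every type in $\Dom$ is complementary.
\item[(ii)] $\Dom$ guarantees stable outcomes.
\item[(iii)] $\Dom$ guarantees weakly setwise stable outcomes.
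\item[(iv)] $\Dom$ guarantees setwise stable outcomes.
\end{description}
\end{theorem}

The theorem also applies to any domain of multilateral types that is defined by the ordering alone, without reference to signatories. With each of its members, such a domain contains the simple type with the same ordering. It therefore guarantees existence if and only if all its types are complementary.

\section{Undecidability}\label{Sec_und}

In this section, we allow several contracts for each pair. We first turn a set of tiles into a game, then represent the actions of the game by switches, and finally build the switches from preferences.

\subsection{A game with tiles}\label{Sec_game}

A \textbf{tile set} $\Til$ is a nonempty finite set of unit squares with colored sides. Tile $t'$ \textbf{matches} $t$ in direction $1$ if the right side of $t'$ has the color of the left side of $t$. It matches $t$ in direction $2$ if the top of $t'$ has the color of the bottom of $t$. Let $e_1=(1,0)$ and $e_2=(0,1)$. A \textbf{periodic tiling} is a map $\tau:\mathbb{Z}_n^2\to\Til$, for some $n\geq1$, such that $\tau(v-e_k)$ matches $\tau(v)$ in direction $k$ for all $v$ and $k$. We use the following theorem of \cite{GK72}; see also \cite{J10}.
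\begin{quote}
There is an algorithm that turns a Turing machine into a tile set that has a periodic tiling if and only if the machine halts on the blank tape.
\end{quote}

Fix $\Til$. The set of \textbf{actions} is $\Sigma\equiv\Til\times\{0,1\}^5$, and we denote the components of an action by $(t,r,r_1,r_2,p_1,p_2)$. The set of \textbf{labels} is $\Lambda\equiv\Til\times\{0,1\}$. A \textbf{view} consists of two actions $s^1,s^2$ and a label $(\bar t,c)$. An action $s$ is \textbf{good} for this view if
\begin{equation}\label{eq_copy}
t(s)=\bar t,\qquad r_1(s)=r(s^1),\qquad r_2(s)=r(s^2),
\end{equation}
and at least one of the following holds:
\begin{description}
\item[(a)] for some $k$, the tile $t(s^k)$ does not match $t(s)$ in direction $k$;
\item[(b)] $r_2(s^1)\neq r_1(s^2)$;
\item[(c)] $p_1(s)+p_2(s)+p_1(s^1)+p_2(s^2)\equiv c \pmod 2$.
\end{description}

A \textbf{layout} is a finite set $V$ of players with the following data. Each player $v$ has a label and, for each $k\in\{1,2\}$, either a \textbf{predecessor} $\sigma_k(v)\in V\setminus\{v\}$ or a fixed action. The partial maps $\sigma_1$ and $\sigma_2$ are injective. When all players have chosen actions, the view of $v$ consists of her label and the actions $s^1,s^2$, where $s^k$ is the action of $\sigma_k(v)$ or the corresponding fixed action. A \textbf{solution} gives each player an action that is good for her view.

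\begin{lemma}\label{lma_game}
\begin{description}
\item[(i)] If $\Til$ has no periodic tiling, then every layout has a solution.
\item[(ii)] Let $\tau:\mathbb{Z}_n^2\to\Til$ be a periodic tiling with $n\geq2$. The layout with $V=\mathbb{Z}_n^2$, $\sigma_k(v)=v-e_k$, and labels $(\tau(v),c(v))$, where $c(v)=1$ for exactly one $v$, has no solution.
\end{description}
\end{lemma}

The bit $r$ is chosen freely and is passed two steps along each of two routes. On a torus the routes have a common origin, so (b) cannot occur. If some square of the layout fails to close, the players can expose this by choosing different bits. One player is then excused from her equation (c), and the remaining equations can be solved.

\subsection{Switches}\label{Sec_switch}

Removing contracts could take some actions away from a player, including those needed to expose a defect. We therefore arrange the actions in a cycle, along which a dissatisfied player advances one step at a time. If any step is broken, she can rest just before it, whatever her view.

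Identify $\Sigma$ with $\mathbb{Z}_q$, where $q=|\Sigma|$. There are two \textbf{switches}, $a_s$ and $b_s$, for each $s\in\Sigma$. For a set $O$ of switches, let $\alpha(O)\equiv\{s\mid a_s\in O\}$. An \textbf{input} is a triple $M=(M_1,M_2,M_3)$ with $M_1,M_2\subseteq\Sigma$ and $M_3\subseteq\Lambda$. It is \textbf{crowded} if some $M_k$ has two or more elements. It \textbf{refutes} $s$ if $M_1\times M_2\times M_3$ contains a view for which $s$ is not good. At the pair $(O,M)$,
\begin{itemize}
\item $a_s$ is \textbf{inhibited} if $M$ is crowded or $O\not\subseteq\{a_s,b_s\}$;
\item $b_s$ is \textbf{inhibited} if $M$ is crowded, or $O\not\subseteq\{a_{s-1},a_s,b_s\}$, or $a_s\in O$ and $M$ refutes $s$.
\end{itemize}
An inhibited switch stays inhibited when $O$ or $M$ grows. Suppose each switch is \textbf{stuck on}, \textbf{stuck off}, or \textbf{free}, and let $F$ be the set of those stuck on. We say that $O$ is \textbf{balanced} for $M$ if it consists of $F$ and the free switches that are not inhibited at $(O,M)$.

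\begin{lemma}\label{lma_switch}
\begin{description}
\item[(i)] If $M$ is crowded, then $F$ is balanced for $M$.
\item[(ii)] If all switches are free and $M$ is not crowded, then the balanced sets are exactly the sets $\{a_s,b_s\}$ such that $M$ does not refute $s$.
\item[(iii)] If some switch is stuck, then there is $\Sigma'\subseteq\Sigma$ such that every input that is not crowded has a balanced set $O$ with $\alpha(O)=\Sigma'$. Moreover, $\Sigma'=\alpha(F)$ if $\alpha(F)\neq\emptyset$, and $|\Sigma'|\leq1$ otherwise.
\end{description}
\end{lemma}

\subsection{The type of a tile set}\label{Sec_type}

We now define a bilateral type $\theta_\Til$. It has the following ports.
\begin{itemize}
\item There are \textbf{input ports} numbered $1,2,3$ and \textbf{output ports} numbered $1,2$. The \textbf{messages} are the actions for $k=1,2$ and the labels for $k=3$. Assign distinct powers of two $n(k,m)\geq8$ to all pairs of a number $k$ and one of its messages $m$. A port numbered $k$ consists of disjoint \textbf{packets}, one of $n(k,m)$ contracts for each message $m$.
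\item Each switch has a \textbf{switch port} of seven contracts, one of which is \textbf{marked}.
\item The \textbf{front port} has seven contracts. One is marked, and three of the others form the \textbf{key}.
\item The \textbf{back port} and the \textbf{anchor port} have five contracts each.
\end{itemize}

Let $T$ be a set of these contracts. Its part in a port is the \textbf{holding} at that port. The set $T$ has four \textbf{signals}:
\begin{itemize}
\item the set $O(T)$ of switches that are \textbf{on}, meaning that the holding at their port has at least three contracts;
\item the input $M(T)$, where $M_k(T)$ consists of the messages whose packets at input port $k$ lie in $T$;
\item whether $T$ is \textbf{locked}, meaning that it has at least two contracts at the back port;
\item whether $T$ is \textbf{primed}, meaning that it contains the marked contract of the front port.
\end{itemize}
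The signals determine which holdings are \textbf{allowed}. The empty holding always is, and the others are listed below. Inhibition is evaluated at $(O(T),M(T))$.

\begin{center}
\begin{tabular}{|l|p{4.3cm}|p{8cm}|}
\hline
Port & Always allowed & Also allowed\\
\hline
input & any union of packets & \\
\hline
output & & any union of packets of actions in $\alpha(O(T))$\\
\hline
switch & any unmarked singleton; any triple & the marked singleton and the whole port, if the switch is inhibited\\
\hline
front & any singleton & the key and the whole port, if $T$ is not locked\\
\hline
back & any pair & the whole port, if $T$ is primed\\
\hline
anchor & the whole port & \\
\hline
\end{tabular}
\end{center}

We call $T$ \textbf{admissible} if all its holdings are allowed at its own signals. Give the contracts of each port distinct weights that are powers of two. Let the marked contract be the lightest at a switch port and the heaviest at the front port. Holdings at a port are ranked first by the number of contracts and then by total weight, with more being better. The ordering of $\theta_\Til$ puts admissible sets above the others. Within each of the two classes, it puts locked sets above unlocked ones. It then compares holdings lexicographically, in a fixed order of the ports that begins with the front port. The type $\theta_\Til$ can clearly be computed from $\Til$.

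\begin{lemma}\label{lma_choice}
For any set $R$ of contracts of $\theta_\Til$, the choice $\Ch(R)$ is admissible, has $O(\Ch(R))=O(R)$ and $M(\Ch(R))=M(R)$, and is locked if and only if $R$ is. At each port, its holding is the best subset of $R$ that is allowed at the signals of $\Ch(R)$. A set is individually rational if and only if it is admissible.
\end{lemma}

To see how a switch works, suppose Ana's switch port is Bob's front port, with the same marked contract, and Bob's back port is Carol's anchor port. While the switch is not inhibited, Ana and Bob can hold the key, and the switch is on. If it becomes inhibited, they expand to the whole port. This primes Bob, who signs with Carol and then keeps only the marked contract with Ana. The switch is now off. Ana keeps that contract only as long as the inhibition lasts. So the switch is on exactly when it is not inhibited.

The remaining entries of the table protect against markets that are assembled differently. For example, if two switch ports are joined to each other, they can always agree on a triple, so both switches are stuck on. The next two lemmas are the core of the paper.

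\begin{lemma}\label{lma_exist}
If $\Til$ has no periodic tiling, then every market in $\langle\theta_\Til\rangle$ has an outcome that is both stable and setwise stable.
\end{lemma}

Let $\rho$ be the restriction of $\theta_\Til$ to the front and back ports, and let $\theta^0_\Til$ be its restriction to all other ports. We fix the weights at the front and back ports once and for all, so that $\rho$ does not depend on $\Til$.

\begin{lemma}\label{lma_nonexist}
If $\Til$ has a periodic tiling, then there is a two-sided market in $\langle\theta^0_\Til,\rho\rangle$ in which every individually rational outcome is weakly setwise blocked by some $Z$ with $|\Sg(Z)|=2$.
\end{lemma}

\subsection{The main theorem and its consequences}\label{Sec_main}

We have $\langle\theta^0_\Til,\rho\rangle\subseteq\langle\theta_\Til\rangle$. Lemmas \ref{lma_exist} and \ref{lma_nonexist}, together with the theorem of \cite{GK72}, therefore yield our main result.

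\begin{theorem}\label{thm_main}
There is an algorithm that turns a Turing machine into a bilateral type $\theta$ with the following properties.
\begin{description}
\item[(i)] If the machine does not halt on the blank tape, then every market in $\langle\theta\rangle$ has an outcome that is both stable and setwise stable.
\item[(ii)] If it halts, then some two-sided market in $\langle\theta\rangle$ has no weakly setwise stable outcome.
\end{description}
Hence, for each of the three stability concepts, it is undecidable whether the domain generated by a given type guarantees existence. The same holds if only two-sided markets are considered.
\end{theorem}

A failure of the guarantee can always be found by searching through finite markets. The problem is thus $\Pi^0_1$-complete: it is exactly as hard as deciding that a program runs forever. Since the blocks in Lemma \ref{lma_nonexist} involve only two agents, limiting the size of blocking coalitions does not help.

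The type $\theta^0_\Til$ has scale economies. Indeed, when its available set expands, the signals $O$ and $M$ grow, and each old holding remains allowed. By Lemma \ref{lma_choice}, no holding decreases in size. So if a contract with some partner is dropped, a new one with that partner is signed. In addition, $\langle\rho\rangle$ guarantees existence, by Lemma \ref{lma_exist} applied to any tile set with no periodic tiling. We obtain the following result.

\begin{theorem}\label{thm_relay}
There is a type $\rho$, with twelve contracts and two partners, such that $\langle\rho\rangle$ guarantees existence under all three concepts, but for each concept the following problem is undecidable: given a type $\theta$ with scale economies, does $\langle\theta,\rho\rangle$ guarantee existence?
\end{theorem}

Under weak setwise stability, then, one cannot even decide whether the union of two domains guarantees existence when each of them is known to do so.

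\begin{corollary}\label{cor_list}
Fix one of the three concepts, and call a type $\theta$ \textbf{safe} if $\langle\theta\rangle$ guarantees existence.
\begin{description}
\item[(i)] Suppose that each of the domains $\Dom_1,\Dom_2,\ldots$ guarantees existence, and that an algorithm lists the types in their union. Then some safe type belongs to none of them.
\item[(ii)] If ZFC is consistent, then some safe type cannot be proved safe in ZFC.
\item[(iii)] There is no computable function $f$ such that every unsafe type with $n$ contracts has a counterexample with at most $f(n)$ agents.
\end{description}
\end{corollary}

\begin{proof}
The unsafe types can be listed by an algorithm. By Theorem \ref{thm_main}, the safe types therefore cannot. This gives (i). The types that ZFC proves safe can be listed. They are all safe if ZFC is consistent, since ZFC verifies any finite counterexample. This gives (ii). A function as in (iii) would reduce safety to a finite search.
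\end{proof}

The scope of these results should be kept in mind. They concern nontransferable utilities and arbitrary domains. They do not rule out characterizations among domains that must contain a prescribed class, such as all unit-demand preferences in many-to-one matching. Our types are also large, and the number of contracts for each pair grows with the machine. We leave open whether a small fixed number, such as two, already gives undecidability.

\section{Appendix}

\subsection{Omitted proofs}

\begin{proof}[Proof of Lemma \ref{lma_simple}]
For a simple type with contract set $G$ and choice function $\Ch$, call $S\subseteq G$ \emph{rational} if $\Ch(S)=S$. Call it \emph{firm} if $S\subseteq\Ch(T)$ whenever $S\subseteq T\subseteq G$. In a complementary type, rational sets are firm, and unions of rational sets are rational. The \emph{contraction} of a firm set $S$ is the type on $G\setminus S$ that ranks $T$ as the original type ranks $T\cup S$. Its choice from $T$ is $\Ch(T\cup S)\setminus S$.

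Let $\Dom$ consist of all contractions of types in $\langle\theta\rangle$, including those of $S=\emptyset$. A restriction of a contraction is a contraction of a restriction, and two successive contractions amount to one. So $\Dom$ is a domain that is closed under contraction.

It suffices to find the market in $\Dom$. To see this, suppose agent $i$ has the contraction of $S$ in a type $\theta'\in\langle\theta\rangle$. Give her the type $\theta'$, and add $|S|$ agents whose type is the restriction of $\theta'$ to $S$. Join them to each other and to $i$ in a complete graph, using $i$'s contracts in $S$. A weakly setwise stable outcome of the new market contains all added contracts, since otherwise the missing ones would weakly setwise block it. Deleting the added contracts then gives a weakly setwise stable outcome of the old market. Applying this replacement to each agent turns a counterexample in $\Dom$ into one in $\langle\theta\rangle$.

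Choose a type $(G,\Ch)$ in $\Dom$ that is not complementary and has the fewest contracts. Its proper restrictions are complementary. Thus some rational set is not contained in $A\equiv\Ch(G)$. Let $B$ be a minimal such set. By (\ref{eq_cons}), $\Ch(A\cup B)=A$, so the restriction to $A\cup B$ is not complementary. Hence $A\cup B=G$. As $A\neq G$, the set $G$ is not rational, and $B\neq G$.

Call $d\geq1$ a \emph{size} if $\Dom$ contains an \emph{all-or-nothing} type with $d$ contracts, that is, one whose only nonempty rational set is the whole set. Below, the indices $k$ are taken modulo $3$.

\medskip
\emph{Case 1: $1$ is a size.} Adding contracts one at a time and using the minimality of $G$, we find $x,y$ with $y\in\Ch(G\setminus\{x\})$ and $y\notin A$. By (\ref{eq_cons}), $x\in A$ and $\Ch(G\setminus\{y\})=A$. Take agents $0,1,2$ of type $(G,\Ch)$, and let the contract $x$ of $k$ be the contract $y$ of $k+1$. Each other contract of theirs is signed with a separate agent who has only that contract and accepts it. Call these contracts \emph{pendant}.

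Suppose $Y$ is weakly setwise stable. No agent $k$ changes her choice when offered all her pendant contracts, since otherwise the newly chosen ones would weakly setwise block $Y$. As $y\notin\Ch(G)$, nobody holds both $x$ and $y$. So at most one contract of the triangle is signed, and there is $k$ such that neither $k$ nor $k+1$ holds her $x$. Offer these two agents their pendant contracts and the contract between them. Agent $k$ chooses $A$, which contains $x$, and agent $k+1$ chooses $\Ch(G\setminus\{x\})$, which contains $y$. The newly chosen contracts form a block $Z$ by (\ref{eq_cons}). Every contract between two members of $\Sg(Z)$ lies in $Z$, so this is a weak setwise block.

\medskip
\emph{Case 2: some $d\geq3$ is a size.} For even $m\geq2$, take a large $d$-regular graph with a Hamiltonian cycle, and delete $m/2$ disjoint edges outside the cycle. Put an all-or-nothing agent with $d$ contracts at each vertex. This leaves $m$ outgoing contracts at distinct vertices. We call the result a \emph{tie}. As the graph is connected, an individually rational outcome contains all contracts of a tie or none.

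Let $D=G\setminus A$, $E=G\setminus B$, and $W=A\cap B$. Then $D$ and $E$ are nonempty, $A=E\cup W$, and $B=D\cup W$. For each $k$, take two agents of type $(G,\Ch)$, called the pair $k$. Attach a tie $P_k$ to the $E$-contracts of pair $k$ and the $D$-contracts of pair $k+1$. If $W\neq\emptyset$, attach a tie $Q_k$ to the $W$-contracts of pair $k$.

Suppose $Y$ is weakly setwise stable. If pair $k$ holds $D\cup E$, then $Q_k$ exists and is unsigned, because $G$ is not rational. But then $Q_k$ weakly setwise blocks $Y$: the pair chooses $A$ and drops only contracts with outsiders. Thus at most one $P_k$ is signed. Choose $k$ with $P_k$ and $P_{k+1}$ unsigned. Let $Z$ consist of $P_k$ and the unsigned ties among $Q_k,Q_{k+1}$. Pair $k$ chooses $A$, and pair $k+1$ chooses $B$. Only contracts with agents of $P_{k-1}$ are dropped, and these agents are outside $\Sg(Z)$. So $Z$ is a weak setwise block.

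\medskip
\emph{Case 3: every size equals $2$.} Then each minimal nonempty rational set has two elements. Let $S'\subseteq A$ be nonempty and rational. It is firm, because $S'\subseteq\Ch(G)$ and proper restrictions are complementary. We claim that $S'\cup B=G$. Otherwise $S'\cup B$ is rational and is not contained in $A$. The contraction of $S'$ is then not complementary and has fewer contracts, a contradiction.

A nonempty rational proper subset of $B$ would lie in $A$, by the choice of $B$, and the claim would give $B=G$. So there is none, and $|B|=2$. Let $S$ be a minimal nonempty rational subset of $A$. Then $|S|=2$ and $G=S\cup B$. The set $A\setminus S\subseteq A\cap B$ has at most one element. If it had one, restricting to $A$ and contracting $S$ would show that $1$ is a size. Hence $A=S$, and $|G|\in\{3,4\}$.

Suppose $|G|=4$. A rational set other than $\emptyset$, $A$, and $B$ contains exactly one element of $A$. Its union with $B$ is then a rational triple. Restricting to this triple and contracting $B$ would show that $1$ is a size. So the rational sets are $\emptyset$, $A$, and $B$. Take agents $0,1,2$ of this type. Let $P_k$ consist of the contracts of two all-or-nothing agents, each joining an $A$-contract of $k$ to a $B$-contract of $k+1$. The individually rational outcomes are $\emptyset$ and the three sets $P_k$. Both $\emptyset$ and $P_k$ are weakly setwise blocked by $P_{k+1}$.

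Suppose $|G|=3$, and write $A=\{w,x\}$ and $B=\{w,y\}$. The only other nonempty set that may be rational is $\{x,y\}$. Take agents $0,1,2,0',1',2'$ of this type. The contract $x$ of $k$ is the contract $y$ of $k+1$, and likewise in the primed triangle. A contract $w_k$ joins $k$ and $k'$, and is the contract $w$ of both. Let $Y$ be individually rational.

First, let some agent hold $\{x,y\}$, say agent $1$. Then $w_1$ is unsigned, so $1'$ holds $\{x,y\}$ or nothing. In the former case, $\{w_1\}$ blocks $Y$. In the latter, $0'$ holds $\{w,y\}$ or nothing. If she holds $\{w,y\}$, then $w_1$ and the contract between $0'$ and $1'$ block $Y$. If she holds nothing, then neither does $2'$, and the primed triangle blocks $Y$. Next, let no agent hold $\{x,y\}$. Then $Y$ is empty or is the square $Q_k$ on the agents $k,k+1,(k+1)',k'$ for some $k$, and $Q_{k+1}\setminus Y$ blocks $Y$. In each of these blocks, only contracts with outsiders are dropped. They are therefore weak setwise blocks.
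\end{proof}

\bigskip

\begin{proof}[Proof of Lemma \ref{lma_game}]
(i) We may assume that the graph with an edge between $v$ and $\sigma_k(v)$, for each $v$ and $k$ where this is defined, is connected. Once the bits $r$ are chosen, define $t$, $r_1$, and $r_2$ by (\ref{eq_copy}). The variable $p_k$ of player $u$ occurs in the equation (c) of $u$, in that of the player $v$ with $\sigma_k(v)=u$ if there is one, and nowhere else. Hence, for any player $v_0$, we can satisfy (c) at all other players. Take a spanning tree rooted at $v_0$ and work from the leaves, solving each player's equation with the variable of the edge to her parent.

If some $\sigma_k$ is not onto $V$, choose $v_0$ outside its image. Her variable $p_k$ occurs only in her own equation, which can therefore be solved as well. Otherwise $\sigma_1$ and $\sigma_2$ are permutations of $V$. Suppose they commute, and the tile in the label of $\sigma_k(v)$ matches that of $v$ in direction $k$ for all $v$ and $k$. Then assigning to $(i,j)$ the tile of $\sigma_1^{-i}\sigma_2^{-j}(v)$, for a fixed $v$, gives a periodic tiling. Since there is none, some $v_0$ satisfies (a) or has $\sigma_2\sigma_1(v_0)\neq\sigma_1\sigma_2(v_0)$. In the latter case, give these two players different bits $r$, so that (b) holds at $v_0$. In either case, we use $v_0$ as the root.

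(ii) In a solution, (\ref{eq_copy}) rules out (a). It also rules out (b) at $v$, since both sides equal the bit $r$ of $v-e_1-e_2$. So (c) holds everywhere. Each variable occurs twice in these equations, and their sum reads $0\equiv1\pmod2$.
\end{proof}

\bigskip

\begin{proof}[Proof of Lemma \ref{lma_switch}]
(i) All switches are inhibited when $M$ is crowded.

(ii) Let $O$ be balanced. Distinct $b$-switches inhibit each other. So if $O$ had no $a$-switch, it would lie in some $\{b_s\}$, and $a_s$ would not be inhibited, a contradiction. Thus $a_s\in O$ for some $s$, and $O\subseteq\{a_s,b_s\}$. Since $b_{s+1}$ must be inhibited, $b_s\in O$. Since $b_s$ is not inhibited, $M$ does not refute $s$. The converse is immediate from the definitions.

(iii) Suppose $F$ contains some $a_s$. Then all free $a$-switches are inhibited. If some free $b$-switch is not inhibited at $(F,M)$, add one such switch to $F$. It remains uninhibited and inhibits all other $b$-switches. If there is none, keep $F$. We obtain a balanced set with $\alpha(O)=\alpha(F)$.

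Suppose $F$ has no $a$-switch but contains some $b_s$. Then all free switches other than $a_s$ are inhibited. The set $\{a_s,b_s\}$ is balanced if $F=\{b_s\}$ and $a_s$ is free, and $F$ is balanced otherwise. This does not depend on $M$.

Finally, suppose $F=\emptyset$. If no switch is free, take $O=\emptyset$. Otherwise, in the cyclic order $b_0,a_0,b_1,a_1,\ldots$, some free switch is followed by one that is stuck off. If the free switch is $b_s$, then $\{b_s\}$ is balanced. If it is $a_s$, then $\{a_s,b_s\}$ is balanced when $b_s$ is free and $M$ does not refute $s$, and $\{a_s\}$ is balanced otherwise. In each case $\alpha(O)$ does not depend on $M$.
\end{proof}

\bigskip

\begin{proof}[Proof of Lemma \ref{lma_choice}]
Take the signals $O$ and $M$ and the lock from $R$. At the front port, select the best subset of $R$ that is allowed given the lock. This fixes the last signal. At every other port, select the best subset of $R$ allowed at these four signals. Unions of input packets, triples at switch ports, and pairs at the back port are always allowed. So the resulting set $T$ has the stated signals and is admissible.

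Let $T'\subseteq R$ be admissible. If $T'$ differs from $T$ in the lock or at the front port, it is worse than $T$. Otherwise it agrees with $T$ in the last two signals, and its signals $O$ and $M$ are no larger. Each of its holdings is then allowed at the signals of $T$, and is no better than that of $T$. Hence $T=\Ch(R)$. If $R$ is admissible, the construction returns $R$.
\end{proof}

\bigskip

\begin{proof}[Proof of Lemma \ref{lma_exist}]
Fix a market in $\langle\theta_\Til\rangle$ and number its agents. Identify each agent's contracts with a subset of those of $\theta_\Til$, and call the contracts in this subset \emph{present}. A nonempty set consisting of all contracts between two agents is a \emph{link}. It lies in one port of each party, and different links of an agent lie in different ports. Its two parties may identify its contracts in unrelated ways.

Call a link \emph{idle} if no nonempty subset of it can be allowed at both ends, whatever the signals. Suppose an outcome is empty on an idle link. In a block or setwise block $Z$ of this outcome that meets the link, both parties would hold exactly the part of $Z$ in the link, contrary to Lemma \ref{lma_choice}. So we may delete all idle links, and the market stays in the domain.

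A nonempty allowed holding has $1$, $3$, or $7$ contracts at a switch or front port, and $2$ or $5$ at a back or anchor port. At an input or output port, its size is a multiple of $8$ that determines the port number and the set of messages. Each remaining link therefore joins two ports from the same one of these three groups. A link in the third group is a \emph{message link}, and its two ports have the same number. A back port with a link is joined to a back port by at least two contracts, or to an anchor port by five.

\medskip
\emph{Step 1: rules for the signals.} For a message link, call a set of messages \emph{transmissible} if its packets are present at both ends and have the same union at both ends. By the choice of packet sizes, any subset of the link that is a union of packets at both ends arises from a transmissible set. Unions of transmissible sets are transmissible. So each set $\Gamma$ of messages has a largest transmissible subset $\varphi(\Gamma)$, where $\varphi$ depends on the link. We will choose the signals $O_i$ and $M_i$ of the agents so that
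\begin{equation}\label{eq_M}
M_{i,k}=\begin{cases}
\varphi(\alpha(O_j))&\text{if input port $k$ of $i$ is linked to an output port of $j$,}\\
\varphi(\text{all messages})&\text{if it is linked to an input port,}\\
\emptyset&\text{if it has no link.}
\end{cases}
\end{equation}

An agent is \emph{armed} if her back port has a link and the marked contract $h$ of her front port is present. Given which switches are inhibited, she is \emph{served} if she is armed and $\{h\}$ is allowed at the other end of her front link. We make one exception: if two armed agents are linked front to front and their marked contracts differ, only the one with the smaller number is served. We then make three declarations.
\begin{itemize}
\item An agent is primed if and only if she is served.
\item An agent is locked if and only if she is served or her back port is linked to a back port.
\item A switch is on if and only if its port is linked either to a switch port by at least three contracts, or to the front port of an unlocked agent whose key is present.
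\end{itemize}
Under these rules, the status of a switch depends only on whether that same switch is inhibited, and inhibition can only turn it off. So each switch is always on, always off, or on exactly when it is not inhibited. Call it stuck on, stuck off, or free accordingly. Let $F_i$ be the set of agent $i$'s switches that are stuck on.

\medskip
\emph{Step 2: choosing the signals.} We first choose sets $\Sigma_i$, which will become $\alpha(O_i)$, subject to
\begin{equation}\label{eq_Sigma}
\Sigma_i=\alpha(F_i)\ \text{ if }\alpha(F_i)\neq\emptyset,\qquad |\Sigma_i|\leq1\ \text{ otherwise.}
\end{equation}
Let $M_i$ be given by (\ref{eq_M}), with $\Sigma_j$ in place of $\alpha(O_j)$. Whether $M_i$ is crowded is the same for all choices that satisfy (\ref{eq_Sigma}). Call $i$ \emph{active} if $M_i$ is not crowded and all her switches are free. If $M_i$ is crowded, put $\Sigma_i=\alpha(F_i)$. For any other inactive agent, let $\Sigma_i$ be the set $\Sigma'$ of Lemma \ref{lma_switch}(iii).

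Make the active agents the players of a layout. For $k=1,2$, put $\sigma_k(i)=j$ if input port $k$ of $i$ is linked to an output port of an active agent $j$. Otherwise $M_{i,k}$ is already determined and has at most one element. Use this element as the fixed action, or use any action if there is none. Obtain the label from $M_{i,3}$ in the same way. By Lemma \ref{lma_game}(i), this layout has a solution $(s_i)$. Put $\Sigma_i=\{s_i\}$ for each active $i$.

For an active agent, $M_{i,1}\times M_{i,2}\times M_{i,3}$ contains no view other than her view in the solution. So $M_i$ does not refute $s_i$. By Lemma \ref{lma_switch}, every agent, active or not, now has a set $O_i$ that is balanced for $M_i$ and satisfies $\alpha(O_i)=\Sigma_i$. Evaluate inhibition at $(O_i,M_i)$ and apply the rules of Step 1. Then (\ref{eq_M}) holds, and $O_i$ is exactly the set of $i$'s switches that are declared on. All signals have now been assigned.

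\medskip
\emph{Step 3: the outcome.} Call a subset of a link \emph{agreeable} if it is allowed at both ends under the assigned signals. The front link of a served agent is \emph{pinned}, and we let $Y$ contain just her marked contract on it. This singleton is agreeable. It is well defined, since two served agents on one link have the same marked contract. On every other link, let $Y$ contain the agreeable set that is best for the party with the smaller number. This set has the largest size among the agreeable sets.

We check that $Y$ has the assigned signals. For $M_i$, this follows from (\ref{eq_M}). A switch declared on has a link that is not pinned and has an agreeable triple. A switch declared off has no agreeable set with three or more contracts. So $O(Y_i)=O_i$.

A served agent holds her marked contract $h$. If an agent is armed but not served, there are two possibilities:
\begin{equation}\label{eq_unserved}
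\begin{aligned}
&\text{her front link is pinned at a contract other than $h$, or}\\
&\text{$h$ is also the marked contract of a switch that is not inhibited.}
\end{aligned}
\end{equation}
In the second case, neither $\{h\}$ nor the whole port is agreeable, and no other holding allowed at her front port contains $h$. So she does not hold $h$ in either case. An unarmed agent either lacks $h$, and is never primed, or has no back link, so that being primed is irrelevant to her holdings. We may ignore this signal for her.

Finally, a link between back ports has an agreeable pair. A link from a back port to an anchor port has a nonempty agreeable set exactly when the owner of the back port is served. So the locks are as assigned. Thus each $Y_i$ is admissible, and $Y$ is individually rational.

\medskip
\emph{Step 4: there is no block.} Suppose $Z$ blocks or setwise blocks $Y$. For $i\in\Sg(Z)$, let $T_i=\Ch_i(Y\cup Z)$ in the first case and $T_i=Y^*_i$ in the second. In both cases $T_i$ is admissible, $T_i\succ_iY_i$, and $Z_i\subseteq T_i\subseteq Y_i\cup Z_i$. We proceed through six claims.

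\smallskip
(1) \emph{Let the link $L$ between $i$ and $j$ meet $Z$, and suppose $T_i\cap L\neq T_j\cap L$. Then we are in the first case, $L$ is not a message link, and both holdings have at most $y\equiv|Y\cap L|$ contracts.}

In the second case, both parties hold $Y^*\cap L$. In the first case, Lemma \ref{lma_choice} shows that both parties of a message link keep $Y\cap L$, so both hold $(Y\cup Z)\cap L$. On any other link, the possible sizes are $0,1,3,7$ or $0,2,5$. If $|T_i\cap L|>y$, then $|T_i\cap L|>2y$. So $|Z\cap L|>y$, and $|T_j\cap L|>y$ as well. If $y=0$, both holdings equal $Z\cap L$. If $y=1$, each is $Z\cap L$ or $(Y\cup Z)\cap L$, and they coincide because their sizes are odd. If $y\geq2$, both are the whole port. Each possibility contradicts $T_i\cap L\neq T_j\cap L$.

\smallskip
(2) \emph{No member of $\Sg(Z)$ loses her lock, and $Z$ meets no pinned link.}

The first part follows from $T_i\succ_iY_i$. A served agent is locked and holds the best front holding allowed to a locked agent. Since the front port comes first in her ordering, her holding there cannot change.

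\smallskip
(3) \emph{We have $O(T_i)\subseteq O_i$ and $M_k(T_i)\subseteq M_{i,k}$ for all $i\in\Sg(Z)$ and all $k$. Hence no switch becomes inhibited.}

If a switch turns on, the holding at its port grows. By (1), the partner holds the same set of at least three contracts. Her port is either a switch port or a front port. In the latter case her key is present and she is unlocked after the block, hence also in $Y$ by (2). So the switch was declared on, a contradiction. Next, if $i$ gains a message, then by (1) both parties of the link hold the packets of one transmissible set. If the partner $j$ uses an output port, this set lies in $\alpha(O(T_j))\subseteq\alpha(O_j)$. By (\ref{eq_M}), the message was already in $M_{i,k}$, a contradiction.

\smallskip
(4) \emph{No armed agent becomes primed.}

Otherwise, the marked front contract $h$ of an armed agent who is not served lies in $Z$. By (2) and (\ref{eq_unserved}), $h$ is also the marked contract of a switch of her partner that is not inhibited in $Y$. By (3), it is not inhibited after the block either. The partner's new holding contains $h$, so it is a triple. This triple is not allowed at the front port, because the key omits $h$. By (1), we are in the first case, and $Y$ has at least three contracts on this link, none of which is $h$. But $h$ is the lightest contract of the switch port, so the partner's best triple omits it. This contradicts Lemma \ref{lma_choice}.

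\smallskip
(5) \emph{No agent becomes locked.}

Such an agent has a back link to an anchor port. By (1) she comes to hold the whole back port, so she is armed and primed after the block. By (4) she is served, and so she was already locked.

\smallskip
(6) \emph{The member $i$ of $\Sg(Z)$ with the smallest number is not better off.}

By (2)--(5), all locks are unchanged, and every new holding is allowed under the assigned signals. If $T_i\succ_iY_i$, then on some link $L$ she ranks $T_i\cap L$ above $Y\cap L$. This holding is not a subset of $Y\cap L$. So $L$ meets $Z$, it is not pinned, and its other party $j$ has a larger number. By the definition of $Y$, the set $T_i\cap L$ is not agreeable. It is thus not allowed at $j$'s end, and it differs from $T_j\cap L$. By (1), we are in the first case, $L$ is not a message link, $|T_i\cap L|=y$, and $|T_j\cap L|\leq y$. As $T_i\cap L\neq Y\cap L$, we have $y\in\{1,2,3\}$.

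If $y=1$, both holdings equal $Z\cap L$, a contradiction. If $y=2$, or if $y=3$ and $j$ uses a switch port, then every set of $y$ contracts is allowed at $j$'s end, a contradiction. In the remaining case, $y=3$ and $Y\cap L$ is the key of $j$. She is unlocked in $Y$, and by (5) she stays unlocked. By Lemma \ref{lma_choice}, she chooses the key or the whole port. The key misses $Z$, and the whole port has more than $y$ contracts, so this is again a contradiction.

\smallskip
Claim (6) contradicts $T_i\succ_iY_i$. Therefore $Y$ is stable and setwise stable.
\end{proof}

\bigskip

\begin{proof}[Proof of Lemma \ref{lma_nonexist}]
By repeating the tiling, we may assume that its period $n$ is even and at least $4$. Take the layout of Lemma \ref{lma_game}(ii). For each player $v$, the market has the following agents.
\begin{itemize}
\item A \emph{main agent} $v$ has all output ports, all switch ports, input ports $1$ and $2$, and the packet of her label at input port $3$. Her input port $k\in\{1,2\}$ is joined, packet by packet, to output port $k$ of $v-e_k$.
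\item A \emph{source} has only the same packet of input port $3$, and shares it with $v$.
\item For each switch of $v$, a \emph{relay} has the type $\rho$. Her front port is joined to the switch port so that the marked contracts coincide and her key consists of the three heaviest contracts of the switch port. Her back port is joined to a further agent, who has only the anchor port.
\end{itemize}
This market is in $\langle\theta^0_\Til,\rho\rangle$. Its graph is an even torus with trees attached, so it is two-sided.

Suppose $Y$ is individually rational and has no weak setwise block by two agents. Then there is no nonempty set $Z$ of unsigned contracts between two agents such that both choose from $Y\cup Z$ the same holding between them, and this holding contains $Z$. We apply this observation repeatedly, computing choices by Lemma \ref{lma_choice}.

Consider a relay. Her back holding is empty or whole, since her partner there accepts nothing else. If she is primed and unlocked, the five back contracts form a set $Z$ as above. If she is locked, she holds the whole back port, so she is primed and her front holding is the marked singleton. Hence either she holds the marked singleton at the front, or she is unlocked and unprimed. In the latter case she holds the key. Otherwise she would hold at most one front contract, and the unsigned contracts of the key would form a set $Z$ as above.

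If she holds the marked singleton, the switch is off, and it is inhibited because $Y$ is individually rational for the main agent. If she holds the key, the switch is on. It is then not inhibited, since otherwise the other four contracts of the port would form a set $Z$ as above. Thus $O(Y_v)$ is balanced for $M(Y_v)$, with all switches free.

The packet of the label of $v$ is signed, since otherwise it would form a set $Z$ as above. For the same reason, the packet of each action in $\alpha(O(Y_v))$ is signed at both output ports of $v$. By individual rationality, no other packet is signed there. Hence $M_k(Y_v)=\alpha(O(Y_{v-e_k}))$ for $k=1,2$, and $M_3(Y_v)$ consists of the label of $v$.

Distinct $a$-switches inhibit each other, so no input is crowded. By Lemma \ref{lma_switch}(ii), $O(Y_v)=\{a_{s_v},b_{s_v}\}$ for an action $s_v$ that $M(Y_v)$ does not refute. The input $M(Y_v)$ then describes exactly the view of $v$ under the actions $(s_v)$. These actions form a solution, which contradicts Lemma \ref{lma_game}(ii).
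\end{proof}

\bigskip

\end{document}
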